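% Claude. Autonomous unpublished manuscript
\magnification=\magstep1
\documentstyle{amsppt}

\topmatter
\title Subadjunction from the vanishing theorem
\endtitle

\abstract
We prove Kawamata's subadjunction theorem for minimal centers of log canonical
singularities by applying the Kawamata-Viehweg vanishing theorem to a single
fiber power. The proof needs no variation of Hodge structure, semistable
reduction, covering trick or $L^2$ estimate.
\endabstract

\endtopmatter

\document

\head 1. Main Result
\endhead

This note gives a short algebraic proof of the following theorem of Kawamata
[K2, Theorem 1]. All varieties are defined over $\Bbb C$.

\proclaim{Theorem 1}
Let $D^o < D$ be effective $\Bbb Q$-divisors on a normal projective variety
$X$, with $(X, D^o)$ KLT and $(X, D)$ LC, and let $W$ be minimal among the
centers of log canonical singularities of $(X, D)$.
Then $W$ is normal, and for every ample Cartier divisor $H$ on $X$ and every
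rational number $\epsilon > 0$ it carries an effective $\Bbb Q$-divisor $D_W$
such that $(W, D_W)$ is KLT and
$$
K_W + D_W \sim_{\Bbb Q} (K_X + D + \epsilon H) \vert_W.
$$
Consequently the singularities of $W$ are rational.
\endproclaim

Our notation is as follows.
Let $B$ be a $\Bbb Q$-divisor on a normal variety $T$ with $K_T + B$
$\Bbb Q$-Cartier. The {\it log discrepancy} of a prime divisor $S$ on a
resolution $\rho: T' \to T$ is
$$
a(S; T, B) = 1 + \operatorname{ord}_S(K_{T'} - \rho^*(K_T + B)).
$$
For a {\it divisorial valuation} $v = c \operatorname{ord}_S$, $c > 0$, we put
$a(v; T, B) = c\, a(S; T, B)$.
A pair with $B \ge 0$ is {\it KLT} (resp. {\it LC}) if all its log
discrepancies are positive (resp. non-negative). Its {\it centers of log
canonical singularities} are the images of the $S$ with $a(S; T, B) = 0$.
We write SNC for simple normal crossing.
If $T$ is smooth and $B$ has SNC support and coefficients less than $1$,
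possibly negative, then all log discrepancies are positive
[KM, Corollary 2.31].

Besides the theorems of Hironaka and Bertini, and the rationality of KLT
singularities [KM, Theorem 5.22], we quote three standard facts.
In the first two, $g: Z \to T$ and $\beta: T \to T'$ are surjective morphisms
of projective varieties, and $T'$ may be a point.

(V) {\it Vanishing.} Let $Z$ be smooth, and let $B$ be a $\Bbb Q$-divisor on
$Z$ whose fractional part has SNC support. If $-(K_Z + B)$ is nef and big over
$T'$, then $R^i\beta_*(g_*\Cal O_Z(\lceil -B \rceil)) = 0$ for $i > 0$.
This is the Kawamata-Viehweg theorem [KMM, Theorem 1-2-3] for $g$ and for
$\beta \circ g$, combined with the Leray spectral sequence.

(R) {\it Regularity.} Let $\Cal O_T(1)$ be $\beta$-very ample and $\Cal G$ a
coherent sheaf on $T$. If $R^i\beta_*\Cal G(-i) = 0$ for all $i > 0$, then
$\beta^*\beta_*\Cal G \to \Cal G$ is surjective
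[L, Theorem 1.8.5 and Example 1.8.24].

(Z) {\it Zariski's lemma.} A discrete valuation of a function field of
transcendence degree $r$ over $\Bbb C$ is divisorial if its residue field has
transcendence degree $r - 1$ [KM, Lemma 2.45].
The transcendence degree of an extension of residue fields is at most that of
the extension of fields. Hence the restriction of a divisorial valuation to a
smaller function field is divisorial or trivial.

\head 2. Descent
\endhead

Theorem 1 will follow by a standard perturbation from the next statement,
which moves a KLT boundary to the base of a fibration.

\proclaim{Theorem 2}
Let $\phi: E \to W$ be a surjective morphism from a smooth projective variety
to a normal projective variety. Let $F$ be a $\Bbb Q$-divisor on $E$ and $N$ a
$\Bbb Q$-Cartier $\Bbb Q$-divisor on $W$ such that:

(1) $F$ has SNC support and coefficients less than $1$, possibly negative.

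(2) $\phi_*\Cal O_E(\lceil -F \rceil) = \Cal O_W$.

(3) $A = \phi^*N - (K_E + F)$ is ample.

\noindent
Then $N \sim_{\Bbb Q} K_W + D_W$ for an effective $\Bbb Q$-divisor $D_W$ with
$(W, D_W)$ KLT.
\endproclaim

\demo{Proof}
Put $n = \dim W$ and $d = \dim E - n$. We may suppose that $n > 0$.

{\it Step 1. Reduction to the construction of an ideal.}
Fix a resolution $\sigma: V \to W$.
Let $\rho: E' \to E$ be a composite of blow-ups with smooth centers such that
$E'$ maps to $V$, and such that the exceptional locus and the inverse image of
$\operatorname{Supp} F$ form an SNC divisor.
Write $K_{E'} + F' = \rho^*(K_E + F)$. Then $F'$ satisfies (1). It satisfies
(2) because
$\Cal O_E \subset \rho_*\Cal O_{E'}(\lceil -F' \rceil) \subset
\Cal O_E(\lceil -F \rceil)$.
Adding to $F'$ a small effective exceptional $\Bbb Q$-divisor whose negative is
$\rho$-ample restores (3) and does not change $\lceil -F' \rceil$.
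So we may assume that $\phi = \sigma \circ f$ for a morphism $f: E \to V$.

Put $L = \sigma^*N - K_V$ and let $H_V$ be very ample on $V$.
Fix an integer $m \ge 2$ such that $mL$ is integral and
$A - \frac 1m f^*(K_V + nH_V)$ is ample.
We shall construct a non-zero coherent fractional ideal
$\Cal I \subset \Bbb C(V)$ with three properties:

(a) $\Cal I(mL)$ is generated by global sections.

(b) $\operatorname{ord}_Q \Cal I \ge 0$ for every prime divisor $Q$ on $V$
which is not $\sigma$-exceptional.

(c) $\operatorname{ord}_Q \Cal I < m\, a(Q; V, 0)$ for every composite
$\tau: V' \to V$ of blow-ups with smooth centers and every prime divisor $Q$
on $V'$.

These imply the theorem. Let $h \in \Bbb C(V)$ be a general section of
$\Cal I(mL)$, and put
$$
\Delta = L + \tfrac 1m \operatorname{div} h, \qquad D_W = \sigma_*\Delta.
$$
Then $D_W \ge 0$ by (b). The divisor
$K_W + D_W = N + \frac 1m \operatorname{div} h$ is $\Bbb Q$-Cartier, and its
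pull-back is $K_V + \Delta$.
Choose $\tau$ as in (c) such that $\Cal I \cdot \Cal O_{V'} = \Cal O_{V'}(-R)$,
where $R$ and $K_{V'/V}$ are supported on one SNC divisor. By (a),
$m\tau^*\Delta = R + M$ with $M$ a general member of a free linear system.
Thus
$$
\tau^*(K_V + \Delta) = K_{V'} + (\tfrac 1m R - K_{V'/V}) + \tfrac 1m M.
$$
By (c) and Bertini's theorem, the divisor added to $K_{V'}$ on the right has
SNC support and coefficients less than $1$. Hence $(W, D_W)$ is KLT.

{\it Step 2. The ideal, and proof of} (a).
Let $\eta$ be the generic point of $V$. The $m$-th power $E_\eta^m$ of the
generic fiber is smooth over $\Bbb C(V)$. The sum $\sum_i p_i^*F_\eta$ over
the projections has SNC support and coefficients less than $1$.
By (2) and the K\"unneth formula,
$$
H^0(E_\eta^m, \Cal O(\lceil - \textstyle\sum_i p_i^*F_\eta \rceil))
= \Bbb C(V). \tag 2.1
$$
In particular $E_\eta^m$ is connected, so the $m$-fold product
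$E \times_V \cdots \times_V E$ has exactly one irreducible component $E^{(m)}$
dominating $V$. Let $Z$ be a projective resolution of $E^{(m)}$, with induced
morphisms $p_i: Z \to E$ and $g: Z \to V$.

Take a rational $n$-form $\omega$ on $V$ and rational $d$-forms
$\theta_1, \dots, \theta_m$ on $E$ with $f^*\omega \wedge \theta_i \ne 0$. Then
$\Omega = g^*\omega \wedge p_1^*\theta_1 \wedge \dots \wedge p_m^*\theta_m$
is a non-zero form of top degree on $Z$. Define a $\Bbb Q$-divisor $F_Z$ by
$$
\operatorname{div} \Omega + F_Z
= \sum_{i=1}^m p_i^*(\operatorname{div}(f^*\omega \wedge \theta_i) + F)
- (m-1) g^* \operatorname{div} \omega. \tag 2.2
$$
This divisor does not depend on the forms. Indeed, $\theta_i$ enters only
through its class in the one-dimensional space
$\Omega^d_{\Bbb C(E)/\Bbb C(V)}$, and multiplying $\omega$ or $\theta_i$ by a
function changes $\operatorname{div} \Omega$ and the right hand side by the
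same divisor.

If $\nu: Z' \to Z$ is a higher resolution, then
$K_{Z'} + F_{Z'} = \nu^*(K_Z + F_Z)$. We use only resolutions on which $F_Z$
has SNC support, and set
$$
\Cal I = g_*\Cal O_Z(\lceil -F_Z \rceil).
$$
As the fractional part of $F_Z$ defines a KLT pair,
$\lceil -F_{Z'} \rceil - \nu^*\lceil -F_Z \rceil$ is effective and
exceptional. So $\Cal I$ is unchanged when we pass to $Z'$.
Over $\eta$, the divisor $K_Z + F_Z$ is the pull-back of
$K_{E_\eta^m} + \sum_i p_i^*F_\eta$. Therefore the components of $F_Z$
dominating $V$ have coefficients less than $1$, and
$\Cal I_\eta = \Bbb C(V)$ by (2.1).

By (2.2),
$$
-(K_Z + F_Z) \sim_{\Bbb Q} \sum_i p_i^*A - g^*(K_V + mL). \tag 2.3
$$
For $1 \le l \le n$ and $B = F_Z - g^*(mL - lH_V)$, this gives
$$
-(K_Z + B) \sim_{\Bbb Q} \sum_i p_i^*(A - \tfrac 1m f^*(K_V + lH_V)).
$$
The right hand side is the pull-back of an ample $\Bbb Q$-divisor on $E^{(m)}$,
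so it is nef and big. By (V), $H^l(V, \Cal I(mL - lH_V)) = 0$, and (a) follows
from (R).

{\it Step 3. The coefficients of $F_Z$.}
Let $S$ be a prime divisor on $Z$ with $g(S) \ne V$. Let $v$ and $u_i$ be the
restrictions of $\operatorname{ord}_S$ to $\Bbb C(V)$ and, through $p_i$, to
$\Bbb C(E)$. They are divisorial by (Z). We claim that
$$
a(S; Z, F_Z) \ge \sum_{i=1}^m a(u_i; E, F) - (m-1)\, a(v; V, 0), \tag 2.4
$$
with equality if $S$ is not exceptional over $E^{(m)}$.

Write $d\log x = dx/x$. A form $d\log x_1 \wedge \dots \wedge d\log x_r$ of top
degree has at most a simple pole along any prime divisor. The pole does occur
if $x_1$ vanishes on the divisor and $x_2, \dots, x_r$ restrict to
algebraically independent functions on it, since the residue is then
$\operatorname{ord}(x_1)\, d\log x_2 \wedge \dots \wedge d\log x_r \ne 0$.

Choose $t_1 \in \Bbb C(V)^*$ with $v(t_1) > 0$, and $v$-units
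$t_2, \dots, t_n$ whose residues form a transcendence basis of the residue
field $\kappa(v)$ over $\Bbb C$. For each $i$, choose $u_i$-units
$y_{i1}, \dots, y_{id}$ whose residues form a transcendence basis of
$\kappa(u_i)$ over $\kappa(v)$. In (2.2) we take
$$
\omega = d\log t_1 \wedge \dots \wedge d\log t_n, \qquad
\theta_i = d\log y_{i1} \wedge \dots \wedge d\log y_{id}.
$$
The forms $\omega$ and $f^*\omega \wedge \theta_i$ have simple poles along the
divisors which define $v$ and $u_i$, respectively. By the definition of log
discrepancy,
$$
a(v; V, 0) = -v(\operatorname{div} \omega), \qquad
a(u_i; E, F) = -u_i(\operatorname{div}(f^*\omega \wedge \theta_i) + F),
$$
where the divisors are taken on $V$ and $E$, and a valuation is evaluated on
local equations. Comparing the coefficients of $S$ in (2.2), we find that the
left hand side of (2.4) minus the right hand side is
$1 + \operatorname{ord}_S \Omega \ge 0$.

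If $S$ is not exceptional over $E^{(m)}$, then $\Bbb C(S)$ is algebraic over
the compositum of the fields $\Bbb C(p_i(S)) \subset \kappa(u_i)$. It is thus
algebraic over the field generated by the residues of $t_2, \dots, t_n$ and
the $y_{ij}$. There are $n - 1 + md = \dim S$ of these, so they are
algebraically independent and $\operatorname{ord}_S \Omega = -1$.
This proves the claim.

{\it Step 4. Proof of} (b).
Let $t$ be a uniformizer of $\Cal O_{V,Q}$. Since $W$ is normal, $\sigma$ is an
isomorphism over the generic point of $\sigma(Q)$. By (2), $1/t$ is not a
section of $f_*\Cal O_E(\lceil -F \rceil)$ at the generic point of $Q$.
Hence some prime divisor $P$ with $f(P) = Q$ has coefficient at most $w - 1$ in
$\lceil -F \rceil$, where $w = \operatorname{ord}_P t$. In other words,
$a(P; E, F) \le w$.

Take a component of the $m$-fold product $P \times_Q \cdots \times_Q P$ which
dominates $Q$. It has dimension $n - 1 + md$ and maps onto each factor.
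It lies in $E^{(m)}$, because $E$, and with it
$E \times_V \cdots \times_V E$, is flat over the discrete valuation ring
$\Cal O_{V,Q}$. So it is a divisor on $E^{(m)}$. Let $S$ be a prime divisor on
$Z$ mapping onto it, and put $e = \operatorname{ord}_S t$. Then
$v = e \operatorname{ord}_Q$ and $u_i = \frac ew \operatorname{ord}_P$, and the
equality in (2.4) gives
$$
a(S; Z, F_Z) = m \tfrac ew\, a(P; E, F) - (m-1)e \le e.
$$
The coefficient of $S$ in $\lceil -F_Z \rceil$ is therefore at most $e - 1$.
A function on $V$ with a pole along $Q$ has a pole of order at least $e$ along
$S$, and (b) follows.

{\it Step 5. Proof of} (c).
Factor $\tau$ as $V' = V_r \to \dots \to V_0 = V$. Passing to a higher $Z$, we
may assume that $g$ lifts to morphisms $g_j: Z \to V_j$.
Put $\Cal I_j = g_{j*}\Cal O_Z(\lceil -F_Z \rceil)$.

Let $\beta: V_j \to V_{j-1}$ be one of the blow-ups, with irreducible center of
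codimension $c$ and exceptional divisor $G$. Then $-G$ is $\beta$-very ample
and $K_{V_j/V_{j-1}} = (c-1)G$. By (2.3), $-(K_Z + F_Z + l g_j^*G)$ is nef and
big over $V_{j-1}$ for every integer $l \ge 0$. By (V),
$$
R^i\beta_*\Cal I_j(-lG) = 0 \qquad (i > 0,\ l \ge 0).
$$
Moreover $R^i\beta_*$ is zero on all coherent sheaves for $i \ge c$, as the
fibers have dimension less than $c$. Thus (R) applies to
$\Cal G = \Cal I_j(-(c-1)G)$. Since
$\beta_*\Cal G \subset \beta_*\Cal I_j = \Cal I_{j-1}$, we get
$\Cal I_j(-K_{V_j/V_{j-1}}) \subset \Cal I_{j-1} \cdot \Cal O_{V_j}$.
By induction,
$$
\Cal I_r(-K_{V'/V}) \subset \Cal I \cdot \Cal O_{V'}. \tag 2.5
$$

Now let $t$ be a uniformizer of $\Cal O_{V',Q}$, and let $b$ be the integer
$a(Q; V, 0) = 1 + \operatorname{ord}_Q K_{V'/V}$.
Let $S$ be any prime divisor with $g_r(S) = Q$, and put
$e = \operatorname{ord}_S t$. The numbers $a(u_i; E, F)$ are positive by (1),
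so (2.4) gives $a(S; Z, F_Z) > -(m-1)eb$. Hence the coefficient of $S$ in
$\lceil -F_Z \rceil$ is at least $-(m-1)eb$. The components of
$\lceil -F_Z \rceil$ dominating $V$ have non-negative coefficients, so
$t^{(m-1)b}$ belongs to $\Cal I_r$ at the generic point of $Q$. By (2.5),
$$
\operatorname{ord}_Q \Cal I \le (m-1)b + (b - 1) < mb.
$$
This proves (c), and with it the theorem.
\hfill $\square$
\enddemo

\demo{Proof of Theorem 1}
We use the familiar tie-breaking argument (cf. [K1, \S 1], [K2]).
Let $\Cal I_W$ be the ideal of $W$. Take a resolution $\mu: Y \to X$, obtained
by successive blow-ups, with an SNC divisor $\sum_j E_j$ which contains the
exceptional locus and the strict transform of $D$. We arrange that
$\Cal I_W \cdot \Cal O_Y = \Cal O_Y(-\Gamma)$ with
$\Gamma = \sum_j \gamma_jE_j$, that some $E_j$ has image $W$ and log
discrepancy $0$ for $(X, D)$, and that the negative of some effective divisor
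supported on $\sum_j E_j$ is $\mu$-ample.
Put $a_j = a(E_j; X, D) \ge 0$ and $a^o_j = a(E_j; X, D^o) > 0$.
Fix $k > 0$ such that $\Cal I_W(kH)$ is generated by global sections. Then
$k\mu^*H - \Gamma$ is nef.

Let $s > 0$ be a small rational number. Choose a $\Bbb Q$-divisor
$\Theta = \sum_j \delta_jE_j$ with $0 < \delta_j < sa^o_j$ such that
$\frac \epsilon2 \mu^*H - \Theta$ is ample, and put
$$
b_j = (1-s)a_j + sa^o_j - \delta_j > 0, \qquad
c = \min \{ b_j/\gamma_j ;\ \gamma_j > 0 \}.
$$
The conditions on the $\delta_j$ are open, so we may assume that the minimum
is attained for only one divisor $E = E_{j_0}$.
As $s \to 0$ we have $b_j \to a_j$ and $c \to 0$. So $a_{j_0} = 0$ if $s$ is
small. Then $\mu(E)$ is a center of log canonical singularities contained in
$W$, and $\mu(E) = W$ by minimality.

Let $F_Y = \sum_{j \ne j_0} (1 - b_j + c\gamma_j)E_j$. Its coefficients are
less than $1$, and
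$$
K_Y + E + F_Y = \mu^*(K_X + (1-s)D + sD^o) + c\Gamma + \Theta.
$$
Only exceptional divisors can have negative coefficients in $F_Y$, so
$\lceil -F_Y \rceil$ is effective and exceptional. Furthermore,
$$
\align
&\mu^*(K_X + D + \epsilon H) - (K_Y + E + F_Y) \\
&\quad = \mu^*((\tfrac \epsilon2 - ck)H + s(D - D^o))
+ c(k\mu^*H - \Gamma) + (\tfrac \epsilon2 \mu^*H - \Theta).
\endalign
$$
For small $s$ the first two terms are nef, so this divisor is ample.

Put $F = F_Y \vert_E$. By (V), $R^1\mu_*\Cal O_Y(\lceil -F_Y \rceil - E) = 0$,
so the map
$$
\Cal O_X = \mu_*\Cal O_Y(\lceil -F_Y \rceil) \to
\mu_*\Cal O_E(\lceil -F \rceil)
$$
is onto. It factors through the inclusions
$\Cal O_W \subset \mu_*\Cal O_E \subset \mu_*\Cal O_E(\lceil -F \rceil)$,
which are therefore equalities. The first equality shows that $W$ is normal.
Since $K_E + F = (K_Y + E + F_Y) \vert_E$, Theorem 2 applies to
$\phi = \mu \vert_E$ and $N = (K_X + D + \epsilon H) \vert_W$, and provides
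$D_W$. The last assertion holds because KLT singularities are rational.
\hfill $\square$
\enddemo

\definition{Remark 3}
The proof in [K2] also uses resolution, tie-breaking and the vanishing
theorem. In addition it proves that the moduli part of the fibration is nef, by
semistable reduction, cyclic coverings, unipotent reduction and the
semipositivity of Hodge bundles. Descent statements like Theorem 2 are known
consequences of that theory ([F], [A]); the contribution here is the proof.
Berndtsson and P\u aun [BP] avoid Hodge theory by using the positivity of
relative Bergman kernels, extension theorems and the approximation of currents
(see also [HP]). Kim [Ki] obtains the nefness from the positivity theorem of
[PT] and a valuative study of the $L^2$ metric. The argument above has no
positivity theorem for the moduli part as an intermediate stage: $D_W$ comes
directly from a general section of one sheaf.

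Several ideas are borrowed. Fiber powers were introduced into positivity
questions by Viehweg [V], and they appear in [K2] to clear denominators.
Their combination with vanishing and regularity in Step 2 follows Koll\'ar
[Ko]; an analytic version is in [DWZZ]. Step 3 is a form of the logarithmic
ramification formula. The sheaf $\Cal I$ plays the role of the multiplier ideal
of the $m$-th power of the $L^2$ metric, and (c) is modeled on the estimate in
Demailly's approximation theorem [D]. The inclusion (2.5), an analogue of the
restriction theorem for multiplier ideals [L, \S 9.5], takes the place of the
Ohsawa-Takegoshi theorem. It lets us work with an arbitrary resolution $V$,
with no condition on the degenerate fibers of $f$.
\enddefinition

\definition{Remark 4}
Let $(X, B)$ be a projective KLT pair with $-(K_X + B)$ ample, and let
$X \to W$ be a surjective morphism with connected fibers onto a normal
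projective variety. Apply Theorem 2 to a log resolution, perturbed as in
Step 1, taking for $-N$ a small ample $\Bbb Q$-divisor. We recover the known
fact that $W$ is of Fano type. The earlier proofs reviewed in [FG2, \S 2] use
either variations of Hodge structure, or minimal models and reduction modulo
$p$. We make no claim to reprove the nefness statement [K2, Theorem 2], or the
later refinement of Theorem 1 with $\epsilon = 0$ in [FG1].
\enddefinition

\Refs
\widestnumber\key{DWZZ}

\ref \key A \by F. Ambro
\paper The moduli b-divisor of an lc-trivial fibration
\jour Compos. Math. \vol 141 \yr 2005 \pages 385--403 \endref

\ref \key BP \by B. Berndtsson and M. P\u aun
\paper Bergman kernels and subadjunction
\paperinfo arXiv:1002.4145 \endref

\ref \key D \by J.-P. Demailly
\paper Regularization of closed positive currents and intersection theory
\jour J. Algebraic Geom. \vol 1 \yr 1992 \pages 361--409 \endref

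\ref \key DWZZ \by F. Deng, Z. Wang, L. Zhang and X. Zhou
\paper New characterizations of plurisubharmonic functions and positivity of
direct image sheaves
\paperinfo arXiv:1809.10371 \endref

\ref \key F \by O. Fujino
\paper Applications of Kawamata's positivity theorem
\jour Proc. Japan Acad. Ser. A Math. Sci. \vol 75 \yr 1999 \pages 75--79
\endref

\ref \key FG1 \by O. Fujino and Y. Gongyo
\paper On canonical bundle formulae and subadjunctions
\paperinfo arXiv:1009.3996 \endref

\ref \key FG2 \by O. Fujino and Y. Gongyo
\paper On images of weak Fano manifolds II
\paperinfo arXiv:1201.1130 \endref

\ref \key HP \by C. Hacon and M. P\u aun
\paper On the canonical bundle formula and adjunction for generalized Kaehler
pairs
\paperinfo arXiv:2404.12007 \endref

\ref \key K1 \by Y. Kawamata
\paper On Fujita's freeness conjecture for 3-folds and 4-folds
\jour Math. Ann. \vol 308 \yr 1997 \pages 491--505 \endref

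\ref \key K2 \by Y. Kawamata
\paper Subadjunction of log canonical divisors II
\jour Amer. J. Math. \vol 120 \yr 1998 \pages 893--899 \endref

\ref \key KMM \by Y. Kawamata, K. Matsuda and K. Matsuki
\paper Introduction to the minimal model problem
\jour Adv. Stud. Pure Math. \vol 10 \yr 1987 \pages 283--360 \endref

\ref \key Ki \by D. Kim
\paper Canonical bundle formula and degenerating families of volume forms
\paperinfo arXiv:1910.06917 \endref

\ref \key Ko \by J. Koll\'ar
\paper Higher direct images of dualizing sheaves I
\jour Ann. of Math. \vol 123 \yr 1986 \pages 11--42 \endref

\ref \key KM \by J. Koll\'ar and S. Mori
\book Birational geometry of algebraic varieties
\publ Cambridge Univ. Press \yr 1998 \endref

\ref \key L \by R. Lazarsfeld
\book Positivity in algebraic geometry I, II
\publ Springer \yr 2004 \endref

\ref \key PT \by M. P\u aun and S. Takayama
\paper Positivity of twisted relative pluricanonical bundles and their direct
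images
\paperinfo arXiv:1409.5504 \endref

\ref \key V \by E. Viehweg
\paper Weak positivity and the additivity of the Kodaira dimension for certain
fibre spaces
\jour Adv. Stud. Pure Math. \vol 1 \yr 1983 \pages 329--353 \endref

\endRefs

\enddocument
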